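# Convex Causal Estimation from Two Environments

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a convex optimization method for nonparametric causal estimation. Suppose the causes of an outcome are an unknown function of the covariates. How many environments are needed to recover their effect, and can it be computed efficiently? We show that for a continuous outcome, two generic environments and least squares under linear constraints suffice. The map from covariates to causes may be any measurable function, in any dimension, and the distribution of the causes may shift. We then reduce causal estimation to pure prediction. Suppose the spurious mechanism has smoothness $s$ in the outcome and is randomly perturbed with strength $\eta$ in one environment. One linear system converts any regression method with error $\delta$ into a causal estimator with squared error $O(\delta^{1/(2s+1)}/\eta)$. The exponent does not depend on the dimension, and no procedure can improve the rate. For an outcome with $L$ values, the optimal squared error is of order $\min\{1,1/(\eta\sqrt L)\}$, even with unlimited data.

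## 1 Introduction

We study a nonparametric form of the problem of Peters et al. (2016). An outcome $Y$ is generated from its causes $Z$, which are hidden in the observed covariates $X$:

$$Y\leftarrow F(Z,\varepsilon),\qquad \varepsilon\perp\!\!\!\perp Z,\qquad Z=\Phi(X).\tag{1}$$

Neither the mechanism $F$ nor the representation $\Phi$ is known. The target is the *causal function* $f^*=\mathbb E[Y\mid Z]$, viewed as a function of $X$. Regression does not recover it, because the rest of $X$ may depend on $\varepsilon$.

Data from several environments can remove this spurious association. Invariant risk minimization (IRM; Arjovsky et al., 2019) and constrained causal optimization (CoCo; Yin et al., 2024) turn that idea into objectives. Both objectives are nonconvex, and their identification theorems concern linear models. Both papers leave open how many environments a nonlinear model needs. Later results point to two obstacles. Linear IRM can need more environments than there are spurious features (Rosenfeld et al., 2021), and finding an invariant subset of covariates is NP-hard (Gu et al., 2025).

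We develop *balanced causal optimization* (BaCo). Given two environments $P^0$ and $P^1$, it solves

$$\min_{f,h}\ \mathbb E^1[(Y-f(X))^2]\quad\text{s.t.}\quad \mathbb E^1[f(X)\psi(Y)]=\mathbb E^0[h(X)\psi(Y)]\ \text{ for all bounded }\psi.\tag{2}$$

The representation does not appear in (2), and the constraints are linear. There is one constraint for each function of the outcome, so the values of $Y$ do the work usually assigned to many environments.

We prove three main results.

1. **Two environments suffice.** For a continuous outcome and a generic spurious mechanism, (2) identifies $f^*$ among all square-integrable functions, and it identifies the information in $Z$ (Theorems 4 and 5). In additive Gaussian-noise models, an arbitrarily small random change of the spurious mechanism identifies $f^*$ (Theorem 6).
2. **Causal estimation reduces to prediction.** In a smoothed model, a closed-form correction of ordinary regressions estimates $f^*$ at a dimension-free polynomial rate (Theorem 8). The reduction runs in polynomial time (Corollary 9).
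3. **The reduction is optimal.** No procedure obtains a better rate from predictions of the same accuracy, whatever its running time (Theorem 11).

These results use invariance of the conditional distribution of $Y$, which is stronger than the invariance of means assumed by IRM and CoCo. Proposition 3 shows that invariance of means is too weak for unrestricted representations, with any finite number of environments.

§2 reviews related work. §3 derives the method, and §4 compares it with IRM and CoCo. §5 treats identification, and §6 treats estimation. All proofs are in Appendix A.

## 2 Related work

One line of research assumes that the causes are a subset of the covariates. It includes testing methods (Peters et al., 2016; Heinze-Deml et al., 2018), CoCo, and the estimators of Fan et al. (2024) and Gu et al. (2024). The last of these is nonparametric and can work with two environments. Its rates are faster than ours, but it is limited to coordinate subsets, and its guarantee concerns the global optimum of a combinatorial problem. Zhang et al. (2026) treat the linear problem by mixed-integer programming. Efficient algorithms are known for linear models with additive interventions (Rothenhäusler et al., 2019; Wang et al., 2024) or with further low-dimensional structure (Gu et al., 2025).

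A second line learns the representation. With linear mixing, Chen et al. (2022) use logarithmically many environments. Wang et al. (2023) show, also for linear mixing, that additional classes can replace environments. This is the closest precedent for our use of the outcome. Kamath et al. (2021) show that two generic members of an analytic family reveal its invariances when all variables take finitely many values.

Linear constraints that condition on the label appear in Gong et al. (2016) and Huh and Baidya (2022). They correspond to taking $h=f$ in (2), up to label shift, and they generally exclude $f^*$ when the distribution of the causes changes. The free function $h$ removes that restriction. Lin et al. (2024) also exchange the roles of label and environment, in a nonconvex adversarial objective.

Our analysis borrows several tools. The identification condition resembles completeness in instrumental regression (Newey and Powell, 2003), which Andrews (2017) showed to be generic. Perturbing an adversarial instance is the smoothed analysis of Spielman and Teng (2004). Measuring optimality against a black-box learner follows Balakrishnan et al. (2023). To our knowledge, the program (2) and the three results above are new.

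## 3 Causal optimization from two environments

### 3.1 Setup and assumptions

The covariates $X$ and the causes $Z=\Phi(X)$ take values in standard Borel spaces, and $\Phi$ is measurable. The outcome is real with finite variance. Environment $e\in\{0,1\}$ has law $P^e$ and expectation $\mathbb E^e$.

Write $\mathcal H_e=L^2(P^e_X)$, with inner product $\langle\cdot,\cdot\rangle_e$ and norm $\|\cdot\|_e$. Subscripts on norms always refer to environments, and $|\cdot|$ is the Euclidean norm.

**Assumption 1 (Invariance).** One Markov kernel gives the conditional law of $Y$ given $Z$ in both environments.

**Assumption 2 (Overlap).** The law $P^1_Z$ has a density $r$ with respect to $P^0_Z$.

**Remark.** Under (1), $f^*$ is the mean outcome under an intervention on $Z$. The remaining covariates may be descendants of $Y$ or share hidden causes with it. They need not overlap across environments. As in Yin et al. (2024), confounding between $Y$ and its own causes is excluded.

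We use the notation

$$R(f)=\mathbb E^1[(Y-f(X))^2],\qquad m=\mathbb E^1[Y\mid X],\qquad g=m-f^*,\qquad S_e\psi=\mathbb E^e[\psi(Y)\mid X].$$

Pure prediction returns $m$, so $g$ is its *spurious bias*. We recover $f^*$ as an element of $\mathcal H_1$. Error bounds then transfer to any test environment whose covariate law has a bounded density with respect to $P^1_X$.

### 3.2 From an idealized to a tractable objective

If $\Phi$ were known, we would minimize $R$ over the functions of $Z$. These functions form a linear space. We replace it by a linear space that can be described from observed data.

Call a pair $(f,h)\in\mathcal H_1\times\mathcal H_0$ *balanced* if it satisfies the constraints in (2). Let $\mathcal F$ be the closure in $\mathcal H_1$ of the set of first components of balanced pairs. The precise meaning of (2) is $\min_{f\in\mathcal F}R(f)$. Its unique solution is the projection of $m$ onto $\mathcal F$.

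**Lemma 1 (Causal feasibility).** Under Assumptions 1 and 2, let $u\in\mathcal H_1$ be a function of $Z$. Then $u\in\mathcal F$. If $ru\in\mathcal H_0$, then $(u,ru)$ is balanced.

The partner of $f^*$ is therefore $h^*=rf^*$, which absorbs the unknown shift of the causes.

### 3.3 Optimization with finitely many constraints

Choose outcome features $\varphi=(\varphi_1,\dots,\varphi_N)$. Let $c_e=\mathbb E^e[\varphi(Y)\mid X]$ and $T_eu=\mathbb E^e[u\,c_e]\in\mathbb R^N$. For $\rho,\lambda>0$, the penalized form of (2) is

$$\min_{f,h}\ \|m-f\|_1^2+\rho\|h\|_0^2+\lambda|T_1f-T_0h|^2.\tag{3}$$

**Lemma 2.** Consider (3) for any Hilbert spaces $\mathcal H_e$, any $m\in\mathcal H_1$, and any bounded linear maps $T_e:\mathcal H_e\to\mathbb R^N$. Its solution satisfies

$$\hat f=m-T_1^*\hat\theta,\qquad \hat\theta=(T_1T_1^*+T_0T_0^*/\rho+I/\lambda)^{-1}T_1m.$$

Moreover, for all $f$, $h$ and $\theta$,

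$$\|\hat f-f\|_1^2\le\|m-f-T_1^*\theta\|_1^2+2\rho\|h\|_0^2+\frac2\rho\|T_0^*\theta\|_0^2+2\lambda|T_1f-T_0h|^2+\frac2\lambda|\theta|^2.\tag{4}$$

In the population, $\hat f=\mathbb E^1[Y-\hat\theta^\top\varphi(Y)\mid X]$. Thus BaCo is ordinary regression on a relabelled outcome. Algorithm 1 solves (3) with fitted regressions and empirical measures.

> **Algorithm 1: BaCo from a black-box learner**
>
> **Input:** fitted regressions $\hat m,\hat c_0,\hat c_1$; fresh unlabelled samples $X^0_1,\dots,X^0_n$ and $X^1_1,\dots,X^1_{n-1}$; penalties $\rho,\lambda$; a query point $x$.
>
> 1. Set $X^1_n=x$ and $\hat G_e=\frac1n\sum_i\hat c_e(X_i^e)\hat c_e(X^e_i)^\top$.
> 2. Solve $(\hat G_1+\hat G_0/\rho+I/\lambda)\,\hat\theta=\frac1n\sum_i\hat m(X_i^1)\hat c_1(X_i^1)$.
>
> **Output:** $\hat f(x)=\hat m(x)-\hat\theta^\top\hat c_1(x)$, clipped to the range of $Y$.

The cost is $O(nN^2+N^3)$ arithmetic operations. Adding the query to the sample is a device from online regression (Azoury and Warmuth, 2001) that simplifies the analysis.

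## 4 Connections to invariant risk minimization and CoCo

IRM seeks the most predictive representation whose conditional mean is invariant. CoCo requires each parameter either to vanish or to be stationary in every environment. In both, the constraint multiplies one unknown by a quantity that depends on another, which makes the problem nonconvex. In BaCo the test functions depend only on $Y$, so no such product occurs.

The choice of invariance also matters. When the representation is unrestricted, even exact IRM fails in a simple model.

**Proposition 3.** Consider finitely many environments with $X=(Z,W)$ and

$$Y=Z+\varepsilon,\qquad W=Y+\sigma_e\varepsilon'.$$

Here $Z,\varepsilon,\varepsilon'$ are independent, both noises are standard normal, and the $\sigma_e>0$ are distinct. There are a function $U$ of $X$ with values $\pm1$ and a constant $d>0$ such that $\mathbb E^e[Y\mid Z,U]=Z+dU$ for every $e$. This invariant predictor has lower risk than $f^*=Z$ in every environment.

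## 5 Identification with two environments

### 5.1 Identification of the causal function

Call $u\in\mathcal H_1$ *detectable* if

$$\inf_{\psi\text{ bounded}}\ \big\{\|u-S_1\psi\|_1+\|S_0\psi\|_0\big\}=0.$$

In words, some function of the outcome has regression close to $u$ in one environment and close to zero in the other.

**Assumption 3 (Effectiveness).** Every $u\in\mathcal H_1$ with $\mathbb E^1[u\mid Z]=0$ is detectable.

**Theorem 4.** Suppose Assumptions 1 and 2 hold.

(i) The solution of (2) is $f^*$ if and only if $g$ is detectable.

(ii) Under Assumption 3, the solution is $f^*$, and $\mathcal F$ is exactly the space of functions of $Z$ in $\mathcal H_1$. Every representation $Z'=\Phi'(X)$ that satisfies Assumptions 1 and 2 is then $P^1$-almost surely a function of $Z$.

Some heterogeneity is necessary. If $P^0=P^1$, then $X$ itself is invariant and (2) returns $m$.

Some nonlinearity is also necessary for this method. If $P^1$ is jointly Gaussian, every $S_1\psi$ is a function of $m(X)$, so (2) can return $f^*$ only if $f^*$ is such a function. The next two theorems show that these cases are exceptional.

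### 5.2 Sufficient conditions for identification

**Effectiveness for generic mechanisms.** Fix $\Phi$ and any $P^0$ under which $Y$ has a Lebesgue density given $X$. Fix a covariate law $\mu$ for the second environment that satisfies Assumption 2.

Let $\mathcal Q$ be the set of laws $P^1$ that have covariate law $\mu$, have a Lebesgue density for $Y$ given $X$, and satisfy Assumption 1. Its members share the law of $(Z,Y)$, so they differ only in the spurious mechanism.

**Theorem 5.** The space $\mathcal Q$ is complete in total variation, and Assumption 3 holds on a dense $G_\delta$ subset of it.

**Identification by a small intervention.** Consider the structural equations

$$Y\leftarrow f^*(Z)+\varepsilon,\qquad W\leftarrow D_e(Z)+b_e(Y)+\varepsilon'_e,\qquad X\leftarrow\Gamma(Z,W).\tag{5}$$

The noises $\varepsilon\in\mathbb R$ and $\varepsilon_e'\in\mathbb R^d$ are centered nondegenerate Gaussians, independent of each other and of $Z$. The law of $\varepsilon$ is the same in both environments. The maps $f^*$ and $D_e$ are measurable, and $\Gamma$ is any measurable injection.

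**Theorem 6.** In model (5) with Assumption 2, let $b_e=\bar b_e+\eta_eB^e$. Here the $\bar b_e$ are locally $\frac12$-Hölder, $B^0$ and $B^1$ are independent two-sided Brownian paths in $\mathbb R^d$, $\eta_0\ge0$ and $\eta_1>0$. For almost every pair of paths, the solution of (2) is $f^*$.

The paths are drawn once and then define the environments. The dimension $d$ is arbitrary, and the unperturbed model may be linear-Gaussian. Appendix B gives an example with analytic mechanisms.

## 6 From prediction error to causal error

We now quantify identification. An adversary chooses two environments, and then the spurious mechanism of the second is perturbed at random.

### 6.1 A smoothed model

Let $Y\in[0,1]$, with a reference probability measure $\nu$. We use bounded orthonormal functions $\varphi_k\in L^2(\nu)$ that are orthogonal to $1$ and $y$. They come with nonincreasing amplitudes $\alpha_k>0$ such that $\sum_k\alpha_k|\varphi_k|\le1$. There are two cases.

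- **Continuous outcome with smoothness $s>0$.** The measure $\nu$ is Lebesgue measure. The $\varphi_k$ are the Daubechies wavelets supported inside $[0,1]$, with more than $\max(s,1)$ vanishing moments, ordered by scale. The amplitudes are $\alpha_k=c\,k^{-s-1/2}$ for a small constant $c$. The coefficients of an $s$-Hölder function are $O(\alpha_k)$ (Daubechies, 1992).
- **Outcome with $L\ge4$ values.** The measure $\nu$ is uniform on $\{0,\frac1{L-1},\dots,1\}$. For $k\le\lfloor L/4\rfloor$, the function $\varphi_k$ equals $\frac{\sqrt L}2(1,-1,-1,1)$ on the $k$th block of four points and zero elsewhere. The amplitudes are $\alpha_k=L^{-1/2}$.

The adversary chooses $\Phi$ and a pair $(P^0,Q)$ satisfying Assumptions 1 and 2, with conditional $\nu$-densities $p^0(y\mid x)$ and $q(y\mid x)$. The second environment has covariate law $Q_X$ and conditional density

$$p^1(y\mid x)=q(y\mid x)+\eta\sum_k\alpha_k\varphi_k(y)\,\xi_k(x).\tag{6}$$

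The $\xi_k$ are independent copies of a jointly measurable random function $\xi$. An expectation $\mathbb E$ without a superscript averages over the $\xi_k$ and over any samples.

**Assumption 4.** For constants $\eta\in(0,1]$ and $M,H,K\ge1$:

(i) *Regularity.* We have $\|rf^*\|_0\le H$ and $q\ge\eta$. For $p\in\{p^0,q\}$ and all $x,k$, we have $|\int p(y\mid x)\varphi_k(y)\,d\nu|\le M\alpha_k$.

(ii) *Validity.* We have $|\xi|\le1$ and $\mathbb E\,\xi(x)=0$. Every realization of $\xi$ satisfies $\mathbb E^1[\xi(X)\mid Z]=0$.

(iii) *Exposure.* For all $u\in\mathcal H_1$, we have $\langle g,u\rangle_1^2\le K^2\,\mathbb E\langle\xi,u\rangle_1^2$.

**Remark.** By (ii), the perturbation preserves the law of $(Z,Y)$, so it changes only the spurious mechanism. It also preserves $m$, so $g$ is not random. Its coefficients are no larger than those allowed to the adversary.

Exposure says that the perturbation varies in the direction of the spurious bias. For example, let $\xi=\pm\frac12(u_\omega-\mathbb E^1[u_\omega\mid Z])$, with a fair random sign and a random feature $|u_\omega|\le1$. Suppose $m=\mathbb E_\omega[w(\omega)u_\omega]$ up to an additive constant. By Cauchy–Schwarz, exposure holds whenever $K^2\ge4\,\mathbb E_\omega[w^2]$.

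So $K$ is controlled by a kernel norm of the ordinary regression function, whatever $\Phi$ is. If $X\in[-1,1]^p$, $m$ is affine with slope $\beta$, and $u_\omega$ is a uniformly chosen coordinate, then $K=\max\{1,2\sqrt p\,|\beta|\}$ works.

### 6.2 Upper bounds

For a prediction error $0<\delta\le\alpha_1$, define

$$N=\#\{k:\alpha_k\ge\delta\},\qquad \rho=\frac1{\eta\sqrt N},\qquad\lambda=\frac\rho{\delta^2}.\tag{7}$$

The number $N$ counts the outcome features that can be resolved at accuracy $\delta$. The following lemma is a quantitative form of detectability.

**Lemma 7.** Under Assumption 4, there is a vector $\theta\in\mathbb R^N$, depending on $\xi_1,\dots,\xi_N$, such that $\psi=\theta^\top\varphi$ satisfies

$$\mathbb E\|g-S_1\psi\|_1^2\le4K^2M^2\rho^2,\qquad\mathbb E\|S_0\psi\|_0^2\le K^2M^2\rho^2,\qquad\delta^2\,\mathbb E|\theta|^2\le K^2\rho^2.$$

For a continuous outcome, $\rho\to0$ as $\delta\to0$. Hence $g$ is almost surely detectable, and (2) almost surely returns $f^*$.

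**Theorem 8.** Suppose Assumption 4 holds, and the fitted regressions satisfy

$$\|\hat m-m\|_1\le\delta,\qquad\mathbb E^e|\hat c_e-c_e|^2\le\delta^2,\qquad|\hat c_e|\le2M\qquad(e=0,1).$$

Then Algorithm 1, with the parameters (7) and $n\ge\delta^{-2}$, satisfies

$$\mathbb E\|\hat f-f^*\|_1^2\le\frac{30M^2(K^2+H^2)}{\eta\sqrt N}.$$

The bound is of order $\delta^{1/(2s+1)}/\eta$ for a continuous outcome and $1/(\eta\sqrt L)$ for an outcome with $L$ values.

The condition $|\hat c_e|\le2M$ can always be met by projection, since $|c_e|\le2M$. The theorem assumes no smoothness in $x$ and places no restriction on $\Phi$.

**Corollary 9.** Fix $s$, consider a continuous outcome, and let $\gamma\in(0,1)$. Suppose Assumption 4 holds, and regressions as in Theorem 8 can be learned with probability $1-\gamma$ in time polynomial in the dimension $p$ of $X$, $N$, $1/\delta$ and $1/\gamma$. Then $f^*$ can be learned to expected squared error $2\gamma$ in time polynomial in $p,M,K,H,1/\eta$ and $1/\gamma$.

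This does not conflict with the NP-hardness result of Gu et al. (2025), which concerns worst-case second moments.

One can also train $f$ and $h$ directly, without learning the spurious mechanism. Let $v(f,h)=T_1f-T_0h$. Let $\hat R$ and $\hat v$ be the versions of $R$ and $v$ obtained by averaging $(Y-f)^2$, $f\varphi(Y)$ and $h\varphi(Y)$ over labelled data.

**Proposition 10.** Suppose Assumption 4 holds and $\rho\le1$. Let $\mathcal G$ be a class of pairs that contains $(f^*,h^*)$ and on which $\|h\|_0\le H$. Let $\mathcal A$ be the event that $|\hat R-R|\le\delta$ and $|\hat v-v|\le\delta$ uniformly on $\mathcal G$. Any minimizer $(\hat f,\hat h)$ of $\hat R+\lambda|\hat v|^2$ over $\mathcal G$ satisfies

$$\mathbb E\big[\|\hat f-f^*\|_1^2\,\mathbf 1_{\mathcal A}\big]\le24M^2(K^2+H^2)\rho.$$

### 6.3 A matching lower bound

We give a competing procedure more information than Algorithm 1 uses. It receives both covariate laws exactly and any fixed number of labelled samples from each environment. It also receives conditional densities $\hat p^e$ with

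$$\mathbb E^e\int\big(\hat p^e(y\mid X)-p^e(y\mid X)\big)^2d\nu(y)\le\delta^2.\tag{8}$$

By Bessel's inequality, such densities supply the regressions required in Theorem 8.

**Theorem 11.** Let $\eta\le1/4$ and $\delta\le\alpha_1$. For every such procedure, there are an instance of Assumption 4 with $M=K=H=1$ and densities satisfying (8) for which

$$\mathbb E\|\hat f-f^*\|_1^2\ge c_0\min\Big\{1,\frac1{\eta\sqrt N}\Big\}.$$

For a continuous outcome, $c_0>0$ depends only on $s$. For an outcome with $L$ values, $c_0$ is universal, and the bound holds even if $P^0$ and $P^1$ are known exactly.

For fixed $M,K,H$, Theorems 8 and 11 determine the minimax squared error up to constants:

| Outcome | Information available | Minimax squared error |
|---|---|---|
| Continuous, smoothness $s$ | Predictions with error $\delta$ | $\min\{1,\ \delta^{1/(2s+1)}/\eta\}$ |
| $L$ values | Both laws, exactly | $\min\{1,\ 1/(\eta\sqrt L)\}$ |

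## 7 Conclusion

Invariance implies linear constraints on a pair of functions, and for a continuous outcome these constraints generically characterize the functions of the causes. Two environments therefore identify the causal function under arbitrary mixing. In a smoothed model, one linear system converts prediction accuracy into causal accuracy at the optimal rate.

Several questions remain. Our lower bound is stated in terms of prediction error, and optimal rates in the sample size for particular function classes are unknown. Confounding between the outcome and its causes is not covered. The results here are theoretical, and the performance of BaCo on real data has yet to be studied.

## Appendix A. Proofs

We first prove the results of §3 and §4.

**Proof of Lemma 1.** Let $\bar\psi(Z)$ be the common conditional mean of $\psi(Y)$ given $Z$. If $ru\in\mathcal H_0$, then

$$\mathbb E^1[u\psi(Y)]=\mathbb E^1[u\bar\psi]=\mathbb E^0[ru\bar\psi]=\mathbb E^0[ru\,\psi(Y)].$$

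For general $u$, apply this to $u\mathbf 1\{|u|\le k,\ r\le k\}$, which converges to $u$ in $\mathcal H_1$ as $k\to\infty$. ∎

**Proof of Lemma 2.** In $\mathcal H_1\oplus\mathcal H_0\oplus\mathbb R^N$, define

$$a(f,h)=\big(f,\ \sqrt\rho\,h,\ \sqrt\lambda(T_1f-T_0h)\big),\qquad b(\theta)=\big(T_1^*\theta,\ -T_0^*\theta/\sqrt\rho,\ -\theta/\sqrt\lambda\big).$$

The vectors $a(f,h)$ form a closed subspace, since it is the graph of a bounded map. Its orthogonal complement consists of the vectors $b(\theta)$. Let $\Pi$ be the projection onto the graph, and let $\bar m=(m,0,0)$.

The objective (3) is $\|\bar m-a(f,h)\|^2$. Hence $a(\hat f,\hat h)=\Pi\bar m=\bar m-b(\hat\theta)$, where $\hat\theta$ minimizes $\|\bar m-b(\theta)\|^2$. The normal equations give the stated formula.

For any $f,h,\theta$,

$$a(\hat f,\hat h)-a(f,h)=\Pi\big(\bar m-a(f,h)-b(\theta)\big).$$

A projection does not increase norms. Applying $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$ to the last two components gives (4). ∎

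**Proof of Proposition 3.** Let $V=W-Z$. In environment $e$, it has the $\mathcal N(0,1+\sigma_e^2)$ density $\pi_e$, and $\mathbb E^e[\varepsilon\mid V]=V/(1+\sigma_e^2)$.

The functions $\pi_e(t)$ and $t\pi_e(t)$, over all $e$, are linearly independent by parity and by their distinct decay rates. Their integrals against a bounded function can therefore be prescribed freely. After rescaling, we obtain $|u|\le1$ and $d>0$ with

$$\mathbb E^e[u(V)]=0,\qquad\mathbb E^e[\varepsilon u(V)]=d\qquad\text{for all }e.$$

Lyapunov's convexity theorem states that, given finitely many integrable functions on $\mathbb R$ and $|u|\le1$, some function with values $\pm1$ has the same integrals against them as $u$. So we may take $U=u(V)\in\{\pm1\}$.

The variable $U$ is uniform and $(U,\varepsilon)$ is independent of $Z$. Hence $\mathbb E^e[\varepsilon\mid Z,U]=dU$. The risk of $Z+dU$ is $1-d^2$, and that of $Z$ is $1$. ∎

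Next we prove the identification results.

**Proof of Theorem 4.** In $\mathcal H_1\oplus\mathcal H_0$, the balanced pairs are the orthogonal complement of the linear space $\{(S_1\psi,-S_0\psi):\psi\text{ bounded}\}$. Thus $(u,0)$ is orthogonal to all balanced pairs exactly when it lies in the closure of that space. This means that

$$u\perp\mathcal F\iff u\text{ is detectable}.\tag{9}$$

(i) By Lemma 1, $f^*\in\mathcal F$. It is the projection of $m$ onto $\mathcal F$ if and only if $g\perp\mathcal F$. Now apply (9).

(ii) Since $\mathbb E^1[g\mid Z]=0$, part (i) shows that the solution is $f^*$. By (9), $\mathcal F$ is orthogonal to every $u$ with $\mathbb E^1[u\mid Z]=0$, so it contains only functions of $Z$. Lemma 1 gives the reverse inclusion.

Lemma 1 also applies to $Z'$. Every bounded function of $Z'$ thus lies in $\mathcal F$ and is almost surely a function of $Z$. Apply this to a Borel injection of the range space of $Z'$ into $[0,1]$. ∎

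**Proof of Theorem 5.** Let $p^*(y\mid z)$ be the density of $Y$ given $Z$ under $P^0$. Identify $\mathcal Q$ with the set of conditional densities $p(y\mid x)$ that satisfy $\mathbb E_\mu[p(y\mid X)\mid Z]=p^*(y\mid Z)$. This is a nonempty closed subset of $L^1(\mu\otimes dy)$, so it is complete. Write $S_p$ for the operator $S_1$ under $p$.

Fix $u$ with $|u|\le\frac12$ and $\mathbb E_\mu[u\mid Z]=0$. For an integer $j\ge1$, let $O_{u,j}$ be the set of $p\in\mathcal Q$ such that some bounded $\psi$ satisfies

$$\|u-S_p\psi\|_1+\|S_0\psi\|_0<1/j.$$

*The set is open.* This follows from

$$\|S_p\psi-S_{p'}\psi\|_1^2\le2\sup|\psi|^2\iint|p-p'|\,dy\,d\mu.$$

*The set is dense.* Take $p\in\mathcal Q$ and $t\in(0,1)$. Let $\psi_k(y)=\cos ky$ and $\bar\psi_k(z)=\int\psi_k(y)p^*(y\mid z)\,dy$. With $z=\Phi(x)$, define

$$p_k(y\mid x)=(1-t)\,p(y\mid x)+t\,p^*(y\mid z)\big[1+u(x)\big(\psi_k(y)-\bar\psi_k(z)\big)\big].$$

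This function is nonnegative and integrates to one in $y$. It lies in $\mathcal Q$ because $\mathbb E_\mu[u\mid Z]=0$. Its $L^1$ distance from $p$ is at most $2t$.

By the Riemann–Lebesgue lemma, $S_p\psi_k$, $S_0\psi_k$ and $\bar\psi_k$ tend to $0$ pointwise, and $\int\psi_k^2p^*dy\to\frac12$. Bounded convergence gives $S_{p_k}\psi_k\to tu/2$ in $\mathcal H_1$ and $S_0\psi_k\to0$ in $\mathcal H_0$. The choice $\psi=2\psi_k/t$ shows that $p_k\in O_{u,j}$ for large $k$.

*Conclusion.* Choose countably many such $u$ whose span is dense in $\{u\in\mathcal H_1:\mathbb E_\mu[u\mid Z]=0\}$. By Baire's theorem, the intersection of the corresponding sets $O_{u,j}$ is a dense $G_\delta$. On this intersection every chosen $u$ is detectable. By (9), the detectable functions form a closed linear space, so Assumption 3 holds. ∎

**Proof of Theorem 6.** Let $(u_1,u_0)$ be balanced. It suffices to show that $\langle g,u_1\rangle_1=\mathbb E^1[\varepsilon u_1]$ is zero.

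*Step 1: reduction to entire functions.* Regard $u_e$ as a function of $(Z,\,W-D_e(Z))$. Let $\pi$ and $\pi_e$ be the densities of $\varepsilon$ and $\varepsilon'_e$. Define

$$F_e(y,t)=\iint u_e(z,w)\,\pi(y-f^*(z))\,\pi_e(w-t)\,dw\,P^e_Z(dz).$$

Since $u_e\in\mathcal H_e$, the same integral with $u_e^2$ in place of $u_e$ is finite at some real point $(y_0,t_0)$. The quantities

$$\sup_{a\in\mathbb R}\frac{|\pi(y-a)|^2}{\pi(y_0-a)}\qquad\text{and}\qquad\int\frac{|\pi_e(w-t)|^2}{\pi_e(w-t_0)}\,dw$$

are locally bounded for complex $y$ and $t$. By Cauchy–Schwarz, the integral of the absolute value of the integrand of $F_e$ is locally bounded on $\mathbb C^{1+d}$. Hence $F_e$ is entire and can be differentiated under the integral.

The signed measure $\mathbb E^e[u_e;\,Y\in dy]$ has the continuous density $F_e(y,b_e(y))$. Balance therefore gives

$$F_1(y,b_1(y))=F_0(y,b_0(y))\qquad\text{for all }y\in\mathbb R.\tag{10}$$

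*Step 2: a property of the paths.* This step adapts the true-roughness argument of Friz and Shekhar (2013). Fix a rational $y$ and consider the scaled increments

$$\sqrt k\,\big(B^0(y+1/k)-B^0(y),\ B^1(y+1/k)-B^1(y)\big),\qquad k=1,2,\dots$$

Each is standard normal in $\mathbb R^{2d}$. The probability that they visit a given open ball infinitely often is thus positive, and it equals one by Blumenthal's zero–one law. So, almost surely, for every rational $y$, every point of $\mathbb R^{2d}$ is a subsequential limit. Fix such a pair of paths.

We claim that for any $C^1$ functions $G_0,G_1$,

$$G_1(y,b_1(y))\equiv G_0(y,b_0(y))\quad\Longrightarrow\quad\nabla_tG_1(y,b_1(y))\equiv0.\tag{11}$$

Take a rational $y$, put $w=\nabla_tG_1(y,b_1(y))$, and let $\ell>0$. Choose a subsequence along which the scaled increments converge to $(0,\ell w)$. Along it, all increments of $b_0$ and $b_1$ are $O(k^{-1/2})$.

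Expand the assumed identity to first order between $y$ and $y+1/k$, multiply by $\sqrt k$, and pass to the limit. This gives $\eta_1\ell|w|^2\le C$. The constant $C$ depends only on the two gradients at $y$ and the Hölder constants of the $\bar b_e$. Since $\ell$ is arbitrary, $w=0$. Continuity extends this to all $y$.

*Step 3: $F_1$ does not depend on $t$.* Apply (11) to (10). Then apply it repeatedly, with $G_0=0$ and with $G_1$ a $t$-derivative of $F_1$. All $t$-derivatives of positive order vanish at $(y,b_1(y))$. By analyticity, $F_1(y,t)=\bar F(y)$ for some function $\bar F$.

*Step 4: conclusion.* Let $\sigma^2=\operatorname{Var}\varepsilon$, so that $a\pi(a)=-\sigma^2\pi'(a)$. The finite signed measures $\mathbb E^1[u_1;\,Y\in dy]$ and $\mathbb E^1[\varepsilon u_1;\,Y\in dy]$ have densities $\bar F$ and $-\sigma^2\bar F'$. Both $\bar F$ and $\bar F'$ are therefore integrable, which forces $\int\bar F'=0$. Thus $\mathbb E^1[\varepsilon u_1]=0$. ∎

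The remaining proofs concern §6. Orthonormality and $\sum_k\alpha_k|\varphi_k|\le1$ give $\sum_k\alpha_k^2\le1$. In particular,

$$\delta\le\alpha_N\le N^{-1/2}\le\rho.$$

**Proof of Lemma 7.** By exposure, the map $\langle\xi,u\rangle_1\mapsto\langle g,u\rangle_1$ is a well-defined linear functional of norm at most $K$. Its domain is a space of centered square-integrable functions of $\xi$. The Riesz theorem gives a real function $t(\xi)$ with

$$\mathbb E\,t(\xi)=0,\qquad\mathbb E\,t(\xi)^2\le K^2,\qquad\mathbb E[t(\xi)\,\xi]=g.$$

We now use the sampling argument familiar from random features (Rahimi and Recht, 2008). Set $\theta_k=t(\xi_k)/(\eta\alpha_kN)$ and $q_k(x)=\int q(y\mid x)\varphi_k(y)\,d\nu$. By (6), $S_1\varphi_k=q_k+\eta\alpha_k\xi_k$. Hence

$$S_1\psi=\frac1{\eta N}\sum_{k\le N}t(\xi_k)\Big(\frac{q_k}{\alpha_k}+\eta\xi_k\Big),\qquad S_0\psi=\frac1{\eta N}\sum_{k\le N}t(\xi_k)\frac{S_0\varphi_k}{\alpha_k}.$$

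The functions $q_k/\alpha_k$ and $S_0\varphi_k/\alpha_k$ are deterministic and bounded by $M$. So these are sums of independent terms, with total means $g$ and $0$. Their variances are at most $K^2(M+\eta)^2/(\eta^2N)$ and $K^2M^2/(\eta^2N)$.

Finally, $\alpha_k\ge\delta$ for $k\le N$ gives $\mathbb E|\theta|^2\le K^2/(\eta^2N\delta^2)$. ∎

**Proof of Theorem 8.** Since $f^*\in[0,1]$, clipping does not increase the error, and it makes the claim trivial when $\rho>1$. Assume $\rho\le1$ and ignore clipping.

Draw the query from $P^1_X$. The vector $\hat\theta$ is a symmetric function of $X^1_1,\dots,X^1_n$. The expected squared error at the query therefore equals the expected average squared error over these $n$ points.

Apply Lemma 2 in the two empirical $L^2$ spaces, with $\hat m$ in place of $m$ and

$$\hat T_eu=\frac1n\sum_iu_i\,\hat c_e(X_i^e).$$

In (4), take $f=f^*$, $h=h^*$, and $\theta$ from Lemma 7. Average over the unlabelled samples, conditionally on the $\xi_k$ and the fitted regressions.

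For the fourth term, Lemma 1 shows that $\hat T_1f^*-\hat T_0h^*$ has mean

$$\mathbb E^1[f^*(\hat c_1-c_1)]-\mathbb E^0[h^*(\hat c_0-c_0)],$$

whose norm is at most $2H\delta$. Its variance is at most $4M^2(1+H^2)/n\le8M^2H^2\delta^2$. Its second moment is thus at most $12M^2H^2\delta^2$.

For the first and third terms, use $\|\theta^\top\hat c_e-S_e\psi\|_e\le\delta|\theta|$. The five terms of (4) then have total conditional expectation at most

$$3\big(\|g-S_1\psi\|_1^2+\delta^2+\delta^2|\theta|^2\big)+2H^2\rho+\frac4\rho\big(\|S_0\psi\|_0^2+\delta^2|\theta|^2\big)+24M^2H^2\rho+\frac{2\delta^2|\theta|^2}\rho.$$

By Lemma 7 and $\delta\le\rho\le1$, this has expectation at most $(25K^2+29H^2)M^2\rho$. ∎

**Proof of Corollary 9.** Take

$$N=\Big\lceil\Big(\frac{30M^2(K^2+H^2)}{\eta\gamma}\Big)^2\Big\rceil,\qquad\delta=\alpha_N,\qquad n=\lceil\delta^{-2}\rceil.$$

For fixed $s$, the numbers $N$, $1/\delta$ and $n$ are polynomial in the stated parameters. The conditional bound in the preceding proof holds whenever the learner succeeds, and it contributes at most $\gamma$. Failure contributes at most $\gamma$, because the clipped error is at most one. ∎

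**Proof of Proposition 10.** Put $\Delta=\hat f-f^*$ and work on $\mathcal A$. We have $R(\hat f)-R(f^*)=\|\Delta\|_1^2-2\langle g,\Delta\rangle_1$ and $v(f^*,h^*)=0$. Optimality gives

$$\|\Delta\|_1^2+\lambda|\hat v(\hat f,\hat h)|^2\le2\langle g,\Delta\rangle_1+2\delta+\lambda\delta^2.$$

With $\theta$ and $\psi$ from Lemma 7,

$$\langle g,\Delta\rangle_1=\langle g-S_1\psi,\Delta\rangle_1+\theta^\top v(\hat f,\hat h)+\langle S_0\psi,\hat h-h^*\rangle_0.$$

Use Cauchy–Schwarz and $2\theta^\top v\le\lambda|\hat v|^2+|\theta|^2/\lambda+2\delta|\theta|$ to obtain

$$\tfrac12\|\Delta\|_1^2\le2\|g-S_1\psi\|_1^2+|\theta|^2/\lambda+2\delta|\theta|+4H\|S_0\psi\|_0+3\rho.$$

By Lemma 7, the right side has expectation at most

$$(8K^2M^2+K^2+2K+4HKM+3)\rho\le(12K^2M^2+6H^2)\rho.\qquad∎$$

**Proof of Theorem 11.** We construct two worlds with different causes that give the procedure the same input.

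Let $A^2=1+1/s$ in the continuous case and $A=1$ in the discrete case. Then

$$\sum_{k>N}\alpha_k^2\le A^2N\delta^2.$$

In the continuous case this follows from comparison with an integral. In the discrete case the sum is empty. Set

$$\tau=\frac{\min\{1,\rho\}}{24A},\qquad\kappa=\frac{\tau(2-\tau)}2\le\tau,\qquad\omega(y)=\frac{y-1/2}8,\qquad\beta=\int y\,\omega(y)\,d\nu\in\Big[\frac1{96},\frac1{32}\Big].$$

Let $\zeta_{1k},\zeta_{2k}$ be independent fair signs. For $i\in\{1,2\}$, write $i'$ for the other index. The two environments will occupy disjoint parts of the covariate space, so $\Phi$ can be defined on each part separately.

*Step 1: environment 1.* The covariates are two fair signs $U_1,U_2$ with correlation $1-\tau$. Put $D_i=\frac12(U_{i'}-(1-\tau)U_i)$. Then

$$|D_i|\le1,\qquad\mathbb E^1[D_i\mid U_i]=0,\qquad\mathbb E^1[D_{i'}\mid U_i]=\kappa U_i.$$

In both worlds, let

$$p^1(y\mid x)=1+(U_1+U_2)\,\omega(y)+\eta\sum_k\alpha_k\varphi_k(y)(\zeta_{1k}D_1+\zeta_{2k}D_2).$$

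In world $i$, the cause is $Z=U_i$ and the perturbation is $\xi_k=\zeta_{ik}D_i$. The remaining terms form the adversary's density $q$. It satisfies $q\ge\frac78-\eta\ge\eta$, and it satisfies the coefficient bound with $M=1$.

The density of $Y$ given $Z$ is

$$1+Z\Big[(2-\tau)\,\omega(y)+\eta\kappa\sum_k\alpha_k\zeta_{i'k}\varphi_k(y)\Big].\tag{12}$$

So the causal function is $f_i^*=\frac12+(2-\tau)\beta U_i$, and the spurious bias is $g=2\beta D_i$. Validity holds, and exposure holds with $K=1$. Moreover,

$$\|f_1^*-f_2^*\|_1^2=2\tau(2-\tau)^2\beta^2\ge2\beta^2\tau.\tag{13}$$

*Step 2: environment 0.* Suppose the procedure uses $n\ge1$ labelled samples per environment. The covariates are the following independent variables:

- fair signs $V_0,V_1,\dots,V_N,V',V''$;
- an index $J$, uniform on $\{1,2,3\}$;
- an index $I$, uniform on $\{1,\dots,n^2\}$.

Let $\chi$ be a table of $n^2$ independent fair signs, hidden from the procedure, and put $V_\infty=\chi(I)V'$. Define $\mu_N=\mathbb E^0|V_1+\dots+V_N|/N$. Hölder's inequality, with the second and fourth moments of the sum, gives $\mu_N\ge(3N)^{-1/2}$.

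Set

$$\hat p^0(y\mid x)=1+3(2-\tau)V_0\,\omega(y)+\frac{3\eta\kappa}{\mu_N}\sum_{k\le N}\alpha_kV_k\varphi_k(y).$$

In world $i$, the true density is

$$p^0(y\mid x)=\hat p^0(y\mid x)+3\eta\kappa V_\infty\sum_{k>N}\alpha_k\zeta_{i'k}\varphi_k(y).$$

We have $3\eta\kappa\le3\eta\kappa/\mu_N\le3\sqrt3/24<\frac14$, and the term containing $\omega$ is at most $\frac38$ in absolute value. Both functions are therefore positive densities, and the coefficient bound holds with $M=1$. Their $L^2(\nu)$ distance is at most $3\eta\tau A\sqrt N\,\delta\le\delta$.

*Step 3: invariance.* In world $i$, define the cause in environment 0 by

$$Z=\begin{cases}V_0,&J=1,\\ \operatorname{sign}\big(\sum_{k\le N}\zeta_{i'k}V_k\big),&J=2,\\ V_\infty,&J=3,\end{cases}$$

with ties broken by $V''$. Then $Z$ is a fair sign, so $r=1$ and we may take $H=1$. By symmetry,

$$\mathbb E^0[V_0\mid Z]=\mathbb E^0[V_\infty\mid Z]=\frac Z3,\qquad\mathbb E^0[V_k\mid Z]=\frac{\zeta_{i'k}\,\mu_NZ}3\quad(1\le k\le N).$$

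Substituting these into $p^0$ gives exactly (12). Hence Assumption 1 holds in each world.

*Step 4: indistinguishability.* Give the procedure $\hat p^0$ and $\hat p^1=p^1$, which satisfy (8). Given the signs $\zeta$, these densities, the covariate laws, and the law of the sample from $P^1$ are the same in both worlds.

With probability at least $\frac12$, the $n$ samples from $P^0$ have distinct values of $I$. On that event, averaging over $\chi$ makes their labels conditionally independent with density $\hat p^0$. So, on that event, the entire input has the same law in both worlds.

By (13), every output satisfies $\|\hat f-f_1^*\|_1^2+\|\hat f-f_2^*\|_1^2\ge\beta^2\tau$. In some world $i$, the expected squared error is therefore at least $\beta^2\tau/4$.

In that world, $(\zeta_{i'},\chi)$ determines the adversary's choice $(\Phi,P^0,Q)$ and is independent of the perturbation signs $\zeta_i$. Some fixed value of $(\zeta_{i'},\chi)$ thus attains the bound. This proves the theorem with $c_0=96^{-3}/A$. In the discrete case $\hat p^0=p^0$, so the procedure knows both laws exactly. ∎

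## Appendix B. An analytic case study

Identification does not require rough mechanisms. Take model (5) with Assumption 2, $d=1$, and

$$b_0(y)=y,\qquad b_1(y)=y+\eta\sin(\tanh y),\qquad\eta\ne0.$$

For a balanced pair, Step 1 in the proof of Theorem 6 shows that $G(y,t)=F_1(y,t)-F_0(y,y)$ is entire and that $G(y,b_1(y))=0$ for real $y$. This identity extends to all complex $y$ other than the poles of $\tanh$.

The function $b_1$ has an isolated essential singularity at $y_*=\mathrm i\pi/2$. By the great Picard theorem, every $t\in\mathbb C$, with at most one exception, equals $b_1(y)$ along a sequence converging to $y_*$. The zeros of the entire function $G(\cdot,t)$ then accumulate, so it vanishes identically.

Hence $G\equiv0$, and $F_1$ does not depend on $t$. By Step 4 of the same proof, the solution of (2) is $f^*$. This holds for every causal function and every injective mixing.

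## References

Andrews, D. W. K. (2017). Examples of $L^2$-complete and boundedly-complete distributions. *Journal of Econometrics*.

Arjovsky, M., Bottou, L., Gulrajani, I., and Lopez-Paz, D. (2019). Invariant risk minimization. arXiv:1907.02893.

Azoury, K. and Warmuth, M. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning*.

Balakrishnan, S., Kennedy, E., and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv preprint.

Chen, Y., Rosenfeld, E., Sellke, M., Ma, T., and Risteski, A. (2022). Iterative feature matching: Toward provable domain generalization with logarithmic environments. *NeurIPS*.

Daubechies, I. (1992). *Ten Lectures on Wavelets*. SIAM.

Fan, J., Fang, C., Gu, Y., and Zhang, T. (2024). Environment invariant linear least squares. *Annals of Statistics*.

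Friz, P. and Shekhar, A. (2013). Doob–Meyer for rough paths. *Bulletin of the Institute of Mathematics, Academia Sinica*.

Gong, M., Zhang, K., Liu, T., Tao, D., Glymour, C., and Schölkopf, B. (2016). Domain adaptation with conditional transferable components. *ICML*.

Gu, Y., Fang, C., Bühlmann, P., and Fan, J. (2024). Causality pursuit from heterogeneous environments via neural adversarial invariance learning. arXiv:2405.04715.

Gu, Y., Fang, C., Xu, Y., Guo, Z., and Fan, J. (2025). Fundamental computational limits in pursuing invariant causal prediction and invariance-guided regularization. arXiv:2501.17354.

Heinze-Deml, C., Peters, J., and Meinshausen, N. (2018). Invariant causal prediction for nonlinear models. *Journal of Causal Inference*.

Huh, D. and Baidya, A. (2022). The missing invariance principle found: The reciprocal twin of invariant risk minimization. *NeurIPS*.

Kamath, P., Tangella, A., Sutherland, D., and Srebro, N. (2021). Does invariant risk minimization capture invariance? *AISTATS*.

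Lin, Y., et al. (2024). Continuous invariance learning. arXiv:2310.05348.

Newey, W. and Powell, J. (2003). Instrumental variable estimation of nonparametric models. *Econometrica*.

Peters, J., Bühlmann, P., and Meinshausen, N. (2016). Causal inference by using invariant prediction: Identification and confidence intervals. *JRSS B*.

Rahimi, A. and Recht, B. (2008). Weighted sums of random kitchen sinks. *NeurIPS*.

Rosenfeld, E., Ravikumar, P., and Risteski, A. (2021). The risks of invariant risk minimization. *ICLR*.

Rothenhäusler, D., Bühlmann, P., and Meinshausen, N. (2019). Causal Dantzig. *Annals of Statistics*.

Spielman, D. and Teng, S.-H. (2004). Smoothed analysis of algorithms. *Journal of the ACM*.

Wang, H., Balasubramaniam, G., Si, H., Li, B., and Zhao, H. (2023). Invariant-feature subspace recovery: A new class of provable domain generalization algorithms. arXiv:2311.00966.

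Wang, Z., Hu, Y., Bühlmann, P., and Guo, Z. (2024). Causal invariance learning via efficient nonconvex optimization. arXiv:2412.11850.

Yin, M., Wang, Y., and Blei, D. M. (2024). Optimization-based causal estimation from heterogeneous environments. *JMLR* 25. arXiv:2109.11990.

Zhang, X., Mazumder, R., and Taeb, A. (2026). Convex mixed-integer programming for invariant predictions from multi-environment data. arXiv:2610.38942.
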